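# On the number of phases in nonlinear modulated waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the genus of the solution of the KdV–Whitham system, uniformly in $x$ and $t$, for monotonically decreasing step-like initial data. The bounds come from a sharp local criterion on the initial curve. Among data with regular tails, the genus is shown to be bounded for all analytic data and for an open dense set of smooth data. The number of breaking points gives no bound: a single breaking point can produce any prescribed finite-gap spectrum, or infinitely many phases.

## 1 Introduction

A smooth profile $u(x,0)=u_0(x)$ evolving under the Korteweg–de Vries (KdV) equation

$$\partial_tu+6u\,\partial_xu+\varepsilon^2\partial_x^3u=0\tag{1}$$

generally breaks, and for small $\varepsilon$ the breaking is followed by rapid oscillations. Near a given point they form a $g$-phase wave [1,2] attached to the hyperelliptic surface

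$$y^2=R(s)=\prod_{j=1}^{2g+1}(s-r_j),\qquad r_1<\dots<r_{2g+1}.\tag{2}$$

The spectrum of this wave consists of the bands $(-\infty,r_1],[r_2,r_3],\dots,[r_{2g},r_{2g+1}]$, separated by $g$ gaps. The branch points move according to the Whitham equations [3,4]

$$\partial_tr_j+V_j(\mathbf r)\,\partial_xr_j=0,\qquad j=1,\dots,2g+1 .\tag{3}$$

The genus $g=g(x,t)$ is itself one of the unknowns.

We consider profiles decreasing from $1$ to $0$ and describe them by the inverse function $x=W(r)$. By a *datum* we mean a function

$$W\in C^\infty(0,1)\cap L^2(0,1),\qquad W'<0,\qquad W(0+)=+\infty,\qquad W(1-)=-\infty .\tag{4}$$

A *breaking point* is a zero of $W''$ at which $W'''<0$.

For each fixed $g$, the hodograph method [5,6] leads to explicit integral solutions of (3), see Refs. [7–12]. To assemble a global solution from them one has to know which genera occur. In Ref. [9] each breaking point was assigned one phase, and the genus of the problem was identified with the number of breaking points. The bounds proved so far require one sign condition on the whole curve. Tian [7] showed that $W'''<0$ implies $g\le1$. Grava [10] showed that $W^{(2N+1)}<0$ implies $g\le N$, and pointed out that boundedness of the genus for generic data was unknown. Two-phase regions, including those born inside a single-phase wave, were analysed in Ref. [13].

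In related equilibrium problems, the number of gaps is finite at fixed values of the parameters for analytic data [14,15], and at almost all values for sufficiently smooth data [16]. For the Toda lattice there are $C^\infty$ data which generate infinitely many gaps [17].

In contrast to Refs. [7,10], we count the gaps on each part of the initial curve separately, and we do not assume in advance that their number is finite. This gives three results.

- There is a local bound for the number of gaps, valid for all $x,t$. It contains the bounds of Tian and Grava for step-like data, and it is sharp (Theorems 1, 2 and 4).
- Among data with regular tails, the genus is bounded on the whole $(x,t)$-plane for all analytic data and for generic smooth data (Theorem 3). This answers the question of Ref. [10] in that class.
- The genus is not controlled by the number of breaking points (Theorems 5 and 6). Thus the identification made in Ref. [9] fails in general.

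## 2 Variational form of the initial value problem

Fix $x,t$ and put $P(r)=W(r)+6tr-x$. In this section and the next, $W$ may be any locally bounded function in $L^2(0,1)$. We use the Abel transforms

$$I_+f(\lambda)=\frac1{\sqrt\pi}\int_0^\lambda\frac{f(r)\,dr}{\sqrt{\lambda-r}},\qquad I_-\nu(r)=\frac1{\sqrt\pi}\int_r^1\frac{d\nu(s)}{\sqrt{s-r}} .\tag{5}$$

They are adjoint to each other. Their squares are integration from $0$ and integration up to $1$, respectively. The product $I_+I_-$ has the kernel

$$K(\lambda,s)=\frac1\pi\log\left|\frac{\sqrt\lambda+\sqrt s}{\sqrt\lambda-\sqrt s}\right| .$$

In the variable $\sqrt\lambda$ this is the kernel of the Lax–Levermore functional [1], whose linear term is given by $\Phi=I_+P$. For a monotone step the only constraint is positivity. Completing the square, we write the Lax–Levermore problem as

$$\|I_-\nu-P\|_{L^2(0,1)}\to\min,\qquad \nu\ \text{a nonnegative measure on }(0,1).\tag{6}$$

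We take (6), as usual, to define the solution of the initial value problem for (3). Where the support of $\nu$ consists of finitely many intervals with smoothly moving end points, those end points satisfy (3) and the hodograph equations [1,11,13].

The convex cone of functions $I_-\nu$ is closed in $L^2$. Indeed, if $I_-\nu_k\to H$, then the monotone functions $\nu_k((r,1))=I_-I_-\nu_k$ converge to $I_-H$. This defines a measure $\nu$ with $I_-\nu=H$. It has no atoms, either inside the interval or at $1$, since the transform of an atom is not square integrable. Hence (6) has a unique minimizer $\nu$, and $I_-\nu$ depends continuously on $P$ in $L^2$. Put

$$U(\lambda)=\int K(\lambda,s)\,d\nu(s),\qquad G=U-\Phi=I_+(I_-\nu-P).\tag{7}$$

Adding a bounded nonnegative density to $\nu$ shows that $G\ge0$ almost everywhere. Multiplying $\nu$ by $1\pm\theta$ on a compact set shows that $G=0$ $\nu$-almost everywhere. Since $\Phi$ is continuous and $U$ is lower semicontinuous,

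$$G\ge0\ \text{ a.e.},\qquad G\le0\ \text{ on }\operatorname{supp}\nu .\tag{8}$$

Conversely, by convexity, $\nu$ is the minimizer if $G\ge0$ everywhere and $G=0$ on $\operatorname{supp}\nu$.

A *gap* is a component $(a,b)$ of $(0,1)\setminus\operatorname{supp}\nu$ with $b<1$ on which $G\not\equiv0$. The genus $g(x,t)\le\infty$ is the number of gaps. We say that a gap lies *inside* an open interval $J$ if $[a,b]\subset J$. We need three properties of the gaps.

**(A)** *Different gaps have disjoint closures. If $W(0+)=+\infty$, no gap starts at $0$.*

The first assertion holds because $\nu$ has no atoms. If $\nu$ vanished near $0$, we would have $U=O(\sqrt\lambda)$ and $\Phi/\sqrt\lambda\to+\infty$, contrary to (8).

**(B)** *If $P_k\to P$ in $L^2$ and $m$ gaps of $\nu$ lie inside $J$, then at least $m$ gaps of $\nu_k$ lie inside $J$ for all large $k$.*

We have $\nu_k\to\nu$ weakly and $G_k\to G$ in $L^2$. It suffices to consider subsequences along which $G_k\to G$ almost everywhere. In each of the $m$ gaps choose a point $\lambda_j$ with $\lim G_k(\lambda_j)=G(\lambda_j)>0$. By (8), $\lambda_j\notin\operatorname{supp}\nu_k$ for large $k$. On the other hand, $\nu_k$ has mass close to every end point of these gaps. Hence the $\lambda_j$ belong to different gaps of $\nu_k$, all inside $J$.

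**(C)** *Let $W$ be real-analytic on $J$, and let a gap lie inside $J$. Then $\operatorname{supp}\nu\cap J$ is a locally finite union of nondegenerate intervals (bands), and every interval between two neighbouring bands is a gap. Moreover, $G'+i\nu$ is the boundary value of a function $Y$ analytic just above $J$, and $Y^2$ is analytic across $J$.*

Here $\Phi$ is analytic on $J$. We first show that $\nu$ has a locally bounded density there. The function $U$ is nonnegative on the real axis. In the upper half-plane it is the Poisson integral of its boundary values, because each $K(\cdot,s)$ is. Let $\lambda\in\operatorname{supp}\nu$ range over a compact subinterval of $J$. By (8) and Taylor's formula,

$$U(\lambda+i\delta)\ge\Phi(\lambda)-C\delta\ge U(\lambda)-C\delta .$$

Let $J'$ be a slightly larger compact subinterval. Near $\lambda$, the function $U(z)$ differs from $-\pi^{-1}\int_{J'}\log|z-s|\,d\nu(s)$ by a harmonic function. Therefore

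$$C'\delta\ge\frac1{2\pi}\int_{J'}\log\Big(1+\frac{\delta^2}{(\lambda-s)^2}\Big)d\nu(s)\ge\frac{\log2}{2\pi}\,\nu([\lambda-\delta,\lambda+\delta]).$$

So the density, which we also denote by $\nu$, is locally bounded.

It follows that $G$ is continuous on $J$ with $G'\in L^2_{\rm loc}$, and that $G=0$ on $\operatorname{supp}\nu\cap J$. In particular $\nu G'=0$ almost everywhere. The function $G'+i\nu$ is the boundary value of

$$Y(z)=-\frac1\pi\int_{J'}\frac{\nu(s)\,ds}{z-s}+A(z),$$

where $A$ is analytic and real on the axis. The boundary values are attained in $L^2_{\rm loc}$. Hence $Y^2$ tends in $L^1_{\rm loc}$ to the real function $G'^2-\nu^2$, and it continues analytically across $J$ by reflection. This squaring argument goes back to Ref. [14].

Since there is a gap, $Y^2\not\equiv0$ and its zeros are isolated. This proves (C). It also shows that $Y$ is imaginary on the bands, real in the gaps, and $O(|z-e|^{1/2})$ at each end point $e$ of a gap.

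## 3 Integral identity for a group of gaps

Let $W$ be analytic on $J$, and let $(a_1,b_1),\dots,(a_m,b_m)$ be consecutive gaps inside $J$, numbered from left to right. By Rolle's theorem there are $z_j\in(a_j,b_j)$ with $Y(z_j)=G'(z_j)=0$. Define

$$\omega(s)=(s-b_m)^{-1/2}\prod_{j=1}^m(s-a_j)^{-1/2}(s-z_j)^{-1}(s-b_j)^{-1/2}.\tag{9}$$

It is taken positive for $s>b_m$ and continued through the upper half-plane.

Write $\omega=\prod_k(s-\zeta_k)^{-w_k}$. The sum of the exponents $w_k$ is

$$B=2m+\tfrac12 .$$

Let $\mu$ be the distribution of $\sum\theta_k\zeta_k$, where $\theta$ has density proportional to $\prod\theta_k^{w_k-1}$ on the simplex $\theta_k\ge0$, $\sum\theta_k=1$. Then $\mu$ is a probability measure on $[a_1,b_m]$, and the Dirichlet integral formula [18] gives

$$\int(s-r)^{-B}d\mu(r)=\omega(s),\qquad s\notin(-\infty,b_m].\tag{10}$$

Averages of this type solve the Euler–Darboux–Poisson equations and were used for that purpose in Refs. [8,10].

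To a real polynomial $p$ of degree at most $2m-2$ we attach the differential operator

$$D_pf(r)=\sum_{i=0}^{2m-2}\frac{p^{(i)}(r)}{i!}\,\frac{f^{(2m-i)}(r)}{(1/2)_{2m-i}},\qquad (c)_k=c(c+1)\cdots(c+k-1).\tag{11}$$

It annihilates linear functions, so $D_pP=D_pW$ does not depend on $x$ or $t$. By Taylor's formula,

$$D_p(s-r)^{-1/2}=p(s)\,(s-r)^{-B}.\tag{12}$$

For $s<r$ the same computation gives $D_p(r-s)^{-1/2}=p(s)(r-s)^{-B}$. Differentiating in $s$, we get

$$\tfrac12D_p(r-s)^{-3/2}=\big[Bp(s)+(r-s)p'(s)\big](r-s)^{-B-1}.\tag{13}$$

We now compute the average of $D_pW$ with respect to $\mu$. Choose $e<a_1$ and $e'>b_m$ in $J$, in the interiors of the adjacent bands. Inverting (7) gives $P=I_-\nu-\frac{d}{dr}I_+G$. Since $G$ vanishes near $e$, for $e<r<e'$ this reads

$$\sqrt\pi\,P(r)=\int_{e'}^1\frac{d\nu(s)}{\sqrt{s-r}}+\frac12\int_0^e\frac{G(s)\,ds}{(r-s)^{3/2}}+\operatorname{Im}\int_e^{e'}\frac{Y(s+i0)\,ds}{\sqrt{s+i0-r}} .\tag{14}$$

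In the last term we push the path slightly into the upper half-plane, keeping its ends fixed. All three integrands are then smooth in $r\in[a_1,b_m]$. We may therefore apply $D_p$ and integrate against $\mu$ under the integral signs. By (10) and (12), the last term becomes

$$\operatorname{Im}\int_e^{e'}Y(s)\,p(s)\,\omega(s)\,ds .$$

The product $Y\omega$ is bounded near every $a_j$ and $z_j$, and near $b_j$ for $j<m$. At $b_m$ it is $O(|s-b_m|^{-1/2})$. Hence the path can be returned to the real axis.

To the left of $b_m$, the function $\omega$ is real in the $m$ gaps and imaginary on the bands that meet $[e,a_m]$. The same is true of $Y$. Thus $Y\omega$ is real on $(e,b_m)$, and this part contributes nothing. On $(b_m,e')$ we have $\operatorname{Im}(Y\omega)=\nu\omega$. Adding the other two terms of (14), we obtain

$$\sqrt\pi\int D_pW\,d\mu=\int_{b_m}^1p\,\omega\,d\nu+\int_0^eG(s)\int\frac{Bp(s)+(r-s)p'(s)}{(r-s)^{B+1}}\,d\mu(r)\,ds .\tag{15}$$

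The left side involves the initial curve only on $[a_1,b_m]$. The rest of the solution enters on the right through the nonnegative quantities $\nu$ and $G$.

Call $p\not\equiv0$ *admissible of order $m$ on $J$* if $\deg p\le2m-2$ and, for every $r\in J$,

$$p(s)\ge0\ \ (r<s<1),\qquad Bp(s)+(r-s)p'(s)\ge0\ \ (0<s<r).\tag{16}$$

For such $p$ the right side of (15) is strictly positive, because $\nu>0$ almost everywhere on $(b_m,e')$. Hence $D_pW>0$ somewhere on $[a_1,b_m]$.

Two polynomials admissible on every $J$ will be used:

- $p=1$, for which $D_pW$ is a positive multiple of $W^{(2m)}$;
- $p=s$ with $m=2$, for which $D_pW$ is a positive multiple of $(r^{7/2}W''')'$.

There is one more form of the identity when $m\ge2$ and $G=0$ on $(0,a_1)$. The middle term of (14) is then absent. Let $\tilde\mu$ be the measure constructed from $(s-b_m)\,\omega(s)$, whose exponents add up to $2m-\frac12$. The same computation, with the derivative of order $2m-1$ in place of $D_p$, gives

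$$\frac{\sqrt\pi}{(1/2)_{2m-1}}\int W^{(2m-1)}d\tilde\mu=\int_{b_m}^1(s-b_m)\,\omega\,d\nu>0 .\tag{17}$$

## 4 Upper bounds for the genus

We first remove the assumption of analyticity. Let $W$ be as in Section 2 and smooth on $J$. Let $p$ be admissible of order $m$ on $J$, with $D_pW\le0$ there. Suppose that $m$ gaps lie inside $J$, and hence inside some $(c,d)$ with $[c,d]\subset J$.

Choose $s_0\in(d,1)$ with $p(s_0)>0$. By (12),

$$D_p\big(W-\delta(s_0-r)^{-1/2}\big)<0\quad\text{on }[c,d]$$

for every $\delta>0$. Approximating in $C^{2m}[c,d]$, we find polynomials $Q_k\to W$ on $[c,d]$ with $D_pQ_k<0$. Replace $W$ by $Q_k$ on $[c,d]$ and leave it unchanged elsewhere. By (B), for large $k$ the new problem has at least $m$ gaps inside $(c,d)$. By (C), it has $m$ consecutive ones. This contradicts (15), so at most $m-1$ gaps lie inside $J$.

Next let $W$ be a datum with $W^{(2m-1)}\le0$ on $(0,d)$, where $m\ge2$. Suppose that $m$ gaps lie inside $(0,d')$ for some $d'<d$. Approximating small translates of $W$, we find polynomials $Q_k\to W$ in $L^2(0,d')$ with $Q_k^{(2m-1)}\le0$ on $[0,d']$. Replace $W$ on $(0,d')$ by

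$$W_k=Q_k+k^{-1}r^{-1/4}.$$

Near $0$ we have $(r^{7/2}W_k''')'<0$. By the case just proved, with $p=s$, the gaps of the new problem do not accumulate at $0$. By (A), no gap starts at $0$. By (B) and (C), for large $k$ the first $m$ gaps lie inside $(0,d')$, and $G$ vanishes to the left of them. Since $W_k^{(2m-1)}<0$, this contradicts (17). Again at most $m-1$ gaps lie inside the interval.

Finally, divide $(0,1)$ into $N$ intervals. By (A), each gap either lies inside one of them or has a division point in its closure, and each of the $N-1$ division points accounts for at most one gap. We have proved the following.

**Theorem 1.** *Let $W$ be a datum and $J\subset(0,1)$ an open interval. For all $x,t$, at most $m-1$ gaps lie inside $J$ in each of the following cases:*

*(a) $D_pW\le0$ on $J$ for some $p$ admissible of order $m$ on $J$; in particular, $W^{(2m)}\le0$ on $J$;*

*(b) $J=(0,d)$, $m\ge2$, and $W^{(2m-1)}\le0$ on $J$.*

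*If $(0,1)$ is divided into $N$ such intervals, of orders $m_1,\dots,m_N$, then for all $x,t$*

$$g(x,t)\le m_1+\dots+m_N-1 .\tag{18}$$

The bounds of Refs. [7,10] are case (b) with $d=1$. Case (a) with $m=1$ says that no gap fits inside an interval of concavity of $W$.

As an example, let all zeros of $W''$ be simple, with $n$ breaking points among them. Then $W$ has $n$ intervals of convexity and $n$ of concavity. If $(r^{7/2}W''')'\le0$ on the former, (18) gives $g\le3n-1$.

We now determine when a suitable $p$ exists near a given point $r_0$. Put

$$j_mf=\big(f''(r_0),\dots,f^{(2m)}(r_0)\big)\in\mathbb R^{2m-1}.$$

Let $\mathcal C_m(r_0)$ be the closed convex cone generated by the vectors

$$j_m\,(s-r)^{-1/2}\quad(r_0<s<1),\qquad j_m\,(r-s)^{-3/2}\quad(0<s<r_0).\tag{19}$$

By (11), every linear functional of $j_mf$ has the form $D_pf(r_0)$ for a unique $p$. By (12) and (13), this functional is nonnegative on $\mathcal C_m(r_0)$ exactly when (16) holds at $r=r_0$.

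If $j_mW\notin\mathcal C_m(r_0)$, the separation theorem provides such a $p$ with $D_pW(r_0)<0$. Add a small positive constant to $p$. The inequalities (16) become strict on the closed intervals $[r_0,1]$ and $[0,r_0]$, and $D_pW(r_0)$ remains negative. All these inequalities then persist for $r$ near $r_0$, so Theorem 1 applies.

There is a simple sufficient test for lying outside the cone. Put $c_k(f)=f^{(k)}(r_0)/(1/2)_{k+1}$. For the two families in (19) we find, respectively,

$$c_k=\int_s^\infty\frac{(\sigma-r_0)^{-3/2}\,d\sigma}{(\sigma-r_0)^{k}},\qquad c_k=\frac{2\,(r_0-s)^{-3/2}}{(s-r_0)^{k}} .$$

Both are moment sequences of positive measures. Their Hankel matrices $(c_{i+j+2})$ are therefore positive semidefinite, and this property extends to the whole cone.

**Theorem 2.** *Let $W$ be a datum with $j_mW\notin\mathcal C_m(r_0)$. Then $r_0$ has a neighbourhood, independent of $x$ and $t$, inside which there are at most $m-1$ gaps. This is the case, in particular, if the matrix*

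$$\left(\frac{W^{(i+j+2)}(r_0)}{(1/2)_{i+j+3}}\right)_{i,j=0}^{m-1}\tag{20}$$

*has a negative eigenvalue.*

For example, two gaps can shrink to the same point only if $W''\ge0$, $W''''\ge0$ and $7W''W''''\ge9W'''^{\,2}$ there.

For an analytic datum the test (20) succeeds at every point, for some $m$. Suppose, to the contrary, that all the matrices (20) are positive semidefinite at $r_0$. By Hamburger's theorem [19], $c_{k+2}(W)=\int y^k\,d\rho(y)$ for a positive measure $\rho$. Analyticity gives $|c_k|\le C^k$, so $\rho$ has compact support. Summing the Taylor series, we get for small $h$

$$W''(r_0+h)=\frac{15}8\int\frac{d\rho(y)}{(1-hy)^{7/2}} .\tag{21}$$

The part of the integral over $y\le0$ is analytic for all $h\ge0$. The part over $y>0$, if present, has nonnegative Taylor coefficients. By Pringsheim's theorem it is singular at $h=1/\max\operatorname{supp}\rho$. Since $W$ is analytic on $(r_0,1)$, this singularity cannot occur for $h<1-r_0$. Hence (21) holds for $0\le h<1-r_0$, and $W$ is convex on $(r_0,1)$. This is incompatible with $W(1-)=-\infty$.

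Every compact subinterval of $(0,1)$ can therefore be divided into finitely many closed intervals, on each of which $D_pW<0$ for some admissible $p$.

We say that a datum has *regular tails* if $W'''<0$ near $0$ and $W''<0$ near $1$. This covers the usual logarithmic and power behaviour of $W$ at the ends. For such data the two end intervals are handled by Theorem 1(b) with $m=2$ and Theorem 1(a) with $m=1$.

The resulting bound (18) rests on finitely many strict differential inequalities. It therefore holds in a neighbourhood of $W$ in the Whitney $C^\infty$ topology. (The neighbourhoods in this topology bound finitely many derivatives of a perturbation by a positive continuous function on $(0,1)$.) Analytic functions are dense in this topology [20]. This proves the next statement.

**Theorem 3.** *For every real-analytic datum, the number of gaps meeting a given compact subinterval of $(0,1)$ is bounded uniformly in $x,t$. If the tails are regular, then*

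$$\sup_{x,t}\,g(x,t)<\infty .\tag{22}$$

*Among all data with regular tails, (22) holds on an open dense set in the Whitney $C^\infty$ topology.*

## 5 Initial data producing a given spectrum

We now prescribe the minimizer and compute the data from it. Let $\nu,G\ge0$ be continuous on $(0,1)$ with $\nu G=0$. Let $G$ be locally absolutely continuous on $[0,1)$ with $G(0)=0$, and put

$$P=I_-\nu-I_+G' .\tag{23}$$

If both terms are in $L^2$, the converse statement after (8) shows that $\nu$ solves (6). Formula (23) is linear, so pairs $(\nu,G)$ may be added as long as the condition $\nu G=0$ is kept.

Suppose that $P$ is smooth, has the limits required in (4), and has $P'$ bounded above. Then $W=P-6t_0r$ is a datum for large $t_0$. It satisfies $W''=P''$, and $\nu$ is its minimizer at $(x,t)=(0,t_0)$. We shall use four building blocks.

*Tails.* Take a smooth convex decreasing $\nu_0$, equal to $s^{-3/4}$ near $0$ and vanishing on $[\alpha,1)$. Take a smooth convex increasing $\Lambda$, vanishing on $(0,\alpha']$ and equal to $(1-r)^{-1/4}$ near $1$. Here $0<\alpha<\alpha'<1$. The pair $(\nu_0,I_+\Lambda)$ contributes $I_-\nu_0-\Lambda$ to $P$. This function is nonincreasing, convex on $(0,\alpha)$, zero on $[\alpha,\alpha']$ and concave on $(\alpha',1)$. It belongs to $L^2$, has the limits required in (4), and has regular tails. The block can be added to any pair with $G=0$ on $(0,\alpha)$ and $\nu=0$ on $(\alpha',1)$.

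*Polynomial solutions* (compare Refs. [6,8]). Given $0<r_1<\dots<r_{2g+1}<1$, let $Z$ be the monic polynomial of degree $g$ such that $Z\sqrt{|R|}$ has zero integral over each gap of (2). It exists because a polynomial satisfying these conditions has a zero in each of the $g$ gaps, so that none of lower degree can do so. Put

$$Y=Z\sqrt R,\qquad \nu_g=\operatorname{Im}Y(s+i0),\qquad G_g=\int_0^s\operatorname{Re}Y(\sigma+i0)\,d\sigma .$$

Then $\nu_g>0$ precisely in the interiors of the bands, and $G_g>0$ precisely in the gaps and on $(r_{2g+1},1)$. As in (14), formula (23) gives

$$\sqrt\pi\,P_g(r)=\operatorname{Im}\int_0^1\frac{Y(s+i0)\,ds}{\sqrt{s+i0-r}} .$$

The integrand is real for $s<0$ and for $s>1$. We may thus extend the path to $[-L,L]$ and deform it into a large semicircle. Only the coefficient of $s^{-1}$ in the expansion of $Y(s)(s-r)^{-1/2}$ at infinity contributes. Hence $P_g$ is a polynomial of degree $2g+1$.

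*An infinite sequence of gaps.* In any open interval choose a convergent sequence $e_1>e_2>\cdots$. Take functions $\hat\nu,\hat G\in C_c^\infty$, nonnegative and positive exactly on alternate intervals $(e_{k+1},e_k)$. This pair has infinitely many gaps, and its contribution $\hat P$ to (23) is smooth on $[0,1]$.

*Cutting at a double zero.* Let $\chi\in C_c^\infty(-1,1)$, $0\le\chi\le1$, with $\chi=1$ on $[-\frac12,\frac12]$. Put $\chi_\delta(s)=\chi((s-v)/\delta)$. Let $\varphi$ be smooth near $v$ with $\varphi(v)=\varphi'(v)=0$. Then $(\varphi\chi_\delta)''$ is bounded uniformly in $\delta$ and is supported in an interval of length $2\delta$. Since $I_-$ commutes with differentiation on $C_c^\infty(0,1)$,

$$\|I_-(\varphi\chi_\delta)\|_{C^2[0,1]}=O(\delta^{1/2}).\tag{24}$$

Outside any neighbourhood of $v$, this function tends to zero with all its derivatives.

We begin with the sharpness of Section 4. Adding tails to $P_g$ with $g=m-1$ gives a datum with $W^{(2m)}=0$ on $(\alpha,\alpha')$ and with $m-1$ arbitrarily placed gaps inside this interval.

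Next, the cone $\mathcal C_m(r_0)$ has nonempty interior, because by (12) no nonzero functional annihilates all the vectors (19). Consider the vectors $j_mP$ obtained from (23) with nonnegative $\nu\in C_c^\infty(r_0,1)$ and $G\in C_c^\infty(0,r_0)$. They form a dense convex subset of $\mathcal C_m(r_0)$, which therefore contains its interior.

Given an interior vector $\xi$, choose a simplex with vertices in this subset and with $\xi$ in its interior. The finitely many pairs $(\nu,G)$ at the vertices vanish near $0$, $r_0$ and $1$. Place a pair $(\hat\nu,\hat G)$ in the free neighbourhood of $r_0$, with $e_k\to r_0$. For small $\kappa>0$, the vector $\xi-\kappa j_m\hat P$ is still a convex combination of the vertices. Add the corresponding combination of pairs, the pair $\kappa(\hat\nu,\hat G)$, and tails. The resulting datum has $j_mW=\xi$.

**Theorem 4.** *The number $m-1$ in Theorem 1(a) is attained for every $m$. Every interior vector of $\mathcal C_m(r_0)$ equals $j_mW$ for a datum whose solution, at some $(x,t)$, has infinitely many gaps accumulating at $r_0$.*

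Thus, apart from the boundary of the cone, no condition on $W''(r_0),\dots,W^{(2m)}(r_0)$ weaker than that of Theorem 2 can exclude infinite genus.

We turn to data with one breaking point. Let $0<r_1<\dots<r_{2g+1}<1$ be given, with $g\ge1$. Put $\beta=r_{2g+1}$, choose $v\in(r_{2g},\beta)$, and set $\ell=\beta-v$. For $\varphi(s)=(\beta-s)_+^{1/2}(s-v)^2$ and $r<\beta$, the transform $I_-\varphi$ is the cubic

$$Q(r)=\frac{\sqrt\pi}2\Big(\ell^2y-\frac32\ell y^2+\frac58y^3\Big),\qquad y=\beta-r .$$

It is negative for $r>\beta$, and

$$Q''(r)=\frac{15\sqrt\pi}{8}\,(c-r),\qquad c=v+\frac\ell5 .$$

Let $\nu_*=(1-\chi_\delta)\varphi$ for $s>v$ and $\nu_*=0$ for $s\le v$. Let $G_*=-I_+(Q\,\mathbf 1_{(\beta,1)})\ge0$. For small $\delta$, the corresponding function $P_*$ is smooth on $[0,1]$ and has the following properties.

- On $[v+\delta,1]$ it equals $Q$.
- On $[v,v+\delta]$ we have $P_*''=Q''+O(\delta^{1/2})>0$, by (24).
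- On $[0,v]$ we have $P_*''(r)=\frac{3}{4\sqrt\pi}\int\nu_*(s)(s-r)^{-5/2}ds>0$.

So $P_*''$ has exactly one zero on $[0,1]$, and this zero is simple. The same is true of $(P_*+\kappa P_g)''$ for small $\kappa>0$, with the zero close to $c$.

Now add tails with $\alpha<r_1$ and $\alpha'>\beta$. They only reinforce the signs of the second derivative. The three pairs are compatible, since $\nu_*$ is supported in the last band and $G_*$ to the right of it. Their sum has the bands and gaps of $(\nu_g,G_g)$.

**Theorem 5.** *For any $g\ge1$ and any $0<r_1<\dots<r_{2g+1}<1$, there is a datum with exactly one inflection point, a nondegenerate breaking point, whose solution at some $(x,t)$ has precisely the Riemann surface (2).*

This behaviour is stable. By (B), the genus is at least $g$ for all nearby data and all nearby $x,t$. By the density of analytic functions, there are analytic data with one breaking point whose genus is at least $g$ on an open set.

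It remains to show that infinite genus occurs close to any ordinary profile. Let $W$ be a datum such that $W''$ has finitely many zeros, all simple, and is bounded away from zero near the ends. Then $W'\to-\infty$ at both ends.

Take $t$ later than the first breaking time, so that $F=W+6tr$ has $\sup F'>0$. We exclude the finitely many $t$ for which $F'$ has a multiple zero. Let $\beta_+$ be the largest zero of $F'$. For $\beta\ge\beta_+$ put

$$\nu_\beta(s)=-\frac1{\sqrt\pi}\int_s^\beta\frac{F'(r)\,dr}{\sqrt{r-s}}\quad(s<\beta),\qquad \nu_\beta(s)=0\quad(s\ge\beta).$$

Then $I_-\nu_\beta=(F-F(\beta))\mathbf 1_{(0,\beta)}$, and $F<F(\beta)$ on $(\beta,1)$. Hence, whenever $\nu_\beta\ge0$, it is the minimizer at $x=F(\beta)$, with $G=0$ on $(0,\beta]$.

The function $\nu_\beta$ is positive on $[\beta_+,\beta)$. For $s<\beta$ it satisfies

$$\sqrt\pi\,\nu_\beta(s)\ge\int_s^\beta(-F')_+\,dr-2\sup F' .$$

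Therefore $\nu_\beta\ge0$ when $\beta$ is close to $1$. Also $\nu_\beta(s)\to+\infty$ as $s\to0$, uniformly in $\beta$. On the other hand, $\nu_{\beta_+}$ is negative just to the left of $\beta_+$. So there is a least $\beta>\beta_+$ for which $\nu_\beta\ge0$. By minimality and compactness, this $\nu_\beta$ has a zero $v\in(0,\beta_+)$, and necessarily $\nu_\beta'(v)=0$.

Replace $\nu_\beta$ by $(1-\chi_\delta)\nu_\beta$, keeping $G$. This changes $W$ into $W_\delta=W-I_-(\chi_\delta\nu_\beta)$. We have

$$W_\delta''(v)=\frac3{4\sqrt\pi}\int_v^\beta(1-\chi_\delta)\,\nu_\beta\,(s-v)^{-5/2}ds ,$$

which is bounded below by a positive constant as $\delta\to0$. By (24), $W''(v)>0$.

The perturbation is small in $C^2$ everywhere, and small in $C^3$ away from $v$. Hence, for small $\delta$, $W_\delta$ is a datum with the same number of inflection points as $W$, all nondegenerate.

Both $\nu$ and $G$ now vanish on $(v-\delta/2,v+\delta/2)$. Insert a pair $\kappa(\hat\nu,\hat G)$ there. For small $\kappa$ this again preserves the number of inflection points, and it creates infinitely many gaps.

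**Theorem 6.** *Let $W$ be a datum such that $W''$ has finitely many zeros, all simple, and is bounded away from zero near the ends. Let $t$ be any time after the first breaking, with finitely many exceptions. Then for every $\eta>0$ there is a datum $\tilde W$ such that*

- *$\|\tilde W-W\|_{C^2(0,1)}<\eta$;*
- *$\tilde W$ has the same number of inflection points as $W$, all nondegenerate;*
- *the solution with datum $\tilde W$ has infinite genus at $(x,t)$ for some $x$.*

For instance, the profile $u_0=1/(1+e^x)$ has $W'''<0$, so its genus never exceeds one. Yet arbitrarily $C^2$-close to this $W$ there are smooth data with a single breaking point and infinitely many phases.

## 6 Summary and Conclusions

For any group of $m$ consecutive gaps, the identity (15) expresses an average of a differential expression of order $2m$ in the initial curve as a sum of nonnegative terms. It yields a local bound for the number of gaps that does not depend on $x$ or $t$. The local bounds add up to the estimate (18), which needs no sign condition common to the whole curve.

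Whether gaps can accumulate at a point is governed by the cones $\mathcal C_m$. Outside a cone accumulation is impossible, and every interior vector is realized by a datum for which it occurs. For analytic data and generic smooth data with regular tails, the genus is bounded on the whole plane. For such data only finitely many of the explicit hodograph solutions of Refs. [9–11] have to be examined.

The number of breaking points does not bound the genus. One breaking point is compatible with every finite-gap surface, and data of infinite genus are $C^2$-dense among ordinary profiles with a given number of breaking points.

All results concern the Lax–Levermore solution of the Whitham equations for step-like data with $W\in L^2$. The passage to the limit $\varepsilon\to0$ in (1) has not been re-examined here, and non-monotone profiles require a separate study.
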